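\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{{\bf p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Co}{C^\infty_{\textnormal{o}}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Non-uniqueness in the Cauchy problem]{Non-uniqueness in the Cauchy problem for doubly nonlinear isotropic and anisotropic evolution equations}
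\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy problem for $\partial_t(|u|^{\alpha-1}u)=\Delta_p u$ on $\R^N$ is ill-posed in the energy class throughout the very fast diffusion range, unless $\alpha=1$ or $p=2$. For a dense set of smooth initial values vanishing at infinity there is a continuum of bounded solutions of finite energy. These initial values belong to $L^q$ for every $q>\alpha$, whereas initial values in $L^\alpha$ determine the solution uniquely. On the other side of the critical exponent, uniqueness holds in $L^q$ for some $q>\alpha$. The results are proved for a class of equations which also contains the anisotropic model equation.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
\noindent We study the uniqueness of solutions to the Cauchy problem for the doubly nonlinear equation
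\begin{align}\label{eq:main}
\partial_t(|u|^{\alpha-1}u)-\nabla\cdot A(\nabla u)=0\quad\text{in}\quad S_T:=\R^N\times(0,T).
\end{align}
Here $\alpha>0$, the space variable is split into blocks, $x=(x_j)_j\in\prod_j\R^{N_j}=\R^N$, and the corresponding blocks of the vector field are
\begin{align*}
A_j(\xi)=|\xi_j|^{p_j-2}\xi_j,\qquad p_j>1.
\end{align*}
A single block, and $N$ blocks of dimension one, give the two model equations
\begin{align}\label{eq:models}
\partial_t(|u|^{\alpha-1}u)=\nabla\cdot(|\nabla u|^{p-2}\nabla u),\qquad
\partial_t(|u|^{\alpha-1}u)=\sum_{j=1}^N\partial_j(|\partial_ju|^{p_j-2}\partial_ju).
\end{align}
Vestberg \cite{Ve} proved, for a more general class of vector fields, that every $u_0\in L^{\alpha+1}(\R^N)$ is the initial value of a solution of finite energy. In a bounded domain with zero lateral values he also proved uniqueness. We show that uniqueness fails on $\R^N$, already for the equations \eqref{eq:models}, which have constant coefficients and no right-hand side.

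Define $\bar p$ by $N/\bar p=\sum_jN_j/p_j$ and, if $\bar p<N$, set $p_*:=\bar p(N-1)/(N-\bar p)$. Our counterexamples exist whenever
\begin{align}\label{range}
\bar p<N,\qquad \max_jp_j<p_*<\alpha+1,\qquad \alpha\neq1,\qquad p_j\neq2\ \text{ for all }j.
\end{align}
In the isotropic case $p<p_*$ is automatic, and $p_*<\alpha+1$ means that $\alpha>N(p-1)/(N-p)$. This is the very fast diffusion range, in which mass can be lost at infinity; see \cite{Va} for the cases $p=2$ and $\alpha=1$. We complement the counterexamples by a uniqueness theorem. It shows that the integrability of our initial values is optimal and that, for the isotropic equation and initial values of this integrability, the range \eqref{range} is optimal up to the endpoint $p_*=\alpha+1$.

With only one nonlinearity, very fast diffusion does not destroy uniqueness. For $p=2$ and $\alpha>1$, Herrero and Pierre \cite{HePi} proved that strong solutions are unique without any condition at infinity; see also \cite{AnMa} for bounded solutions. Nonnegative solutions with $\alpha=1$ and $p<2$ were treated by DiBenedetto and Herrero \cite{DiHe}. For doubly nonlinear equations, existence for non-integrable initial values was studied in \cite{Ish,Ve}. Uniqueness theory rests largely on the $L^1$-contraction principle of Otto \cite{Ot}, and a recent result for bounded integrable densities on Riemannian manifolds is due to S\"urig \cite{Su}. Comparison principles in bounded domains with time-dependent lateral values can be found in \cite{BoSt,NaPeVe,AnLiPa,AnPa}. The closest precedent known to us for the phenomenon described here is the example of Kruzhkov and Panov \cite{KrPa} of a first order conservation law with a non-Lipschitz flux, whose bounded entropy solutions are not unique because they can be influenced from infinity.

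Two of our solutions differ by about a unit of mass which arrives from infinity, and the proof has two parts. First we allow a right-hand side and use it to create a background solution. Since $p_j\neq2$, the gradient of the background can form a wall through which a small perturbation hardly diffuses. Since $\alpha\ne1$, the values of the background determine where the perturbation accumulates inside the wall. In this way the perturbation is compressed almost without loss. In the very fast diffusion range, infinitely many compressions, starting at infinity, take only a finite time. In the second part the right-hand side is removed by hiding it in the initial value, as a large number of narrow spikes of both signs which release their mass at a prescribed rate.

The first part is reminiscent of transport by a flashing ratchet \cite{KiKo}. Behind the second lie the observation of Brezis and Friedman \cite{BrFr} that very fast diffusion does not spread a point mass, and the extinction argument of B\'enilan and Crandall \cite{BeCr}. The errors are controlled by the Crandall--Liggett theorem \cite{CrLi} and by truncation estimates as in \cite{BoGa,BoGaMa}. The uniqueness theorem combines Otto's method, in the form given in \cite{Ve}, with cut-off functions of the kind used in \cite{KrPa}.

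\section{Setting and main results}\label{sec:setting}
We write $\nabla_j$ for the gradient with respect to the block $x_j$, and
\begin{align*}
b(u):=|u|^{\alpha-1}u,\qquad |\xi|^\p:=\sum_j|\xi_j|^{p_j}=A(\xi)\cdot\xi .
\end{align*}
The energy space and the notion of solution are those of \cite[Definition 2.4]{Ve}. Thus we set
\begin{align*}
U^{1,\p}_{\alpha+1}:=\{u\in L^{\alpha+1}(S_T)\,|\,\nabla_ju\in L^{p_j}(S_T)\text{ for all }j\}.
\end{align*}

\begin{defin}\label{def:sol}
Let $u_0\in L^{\alpha+1}(\R^N)$. A function $u\in U^{1,\p}_{\alpha+1}\cap C([0,T];L^{\alpha+1}(\R^N))$ is a solution to the Cauchy problem with initial value $u_0$ if $u(0)=u_0$ and
\begin{align*}
\iint_{S_T}A(\nabla u)\cdot\nabla\varphi-b(u)\partial_t\varphi\d x\d t=0\qquad\text{for all }\varphi\in\Co(S_T).
\end{align*}
\end{defin}
A solution always exists by \cite[Theorem 2.6]{Ve}. Smooth functions with compact support in space are dense in $U^{1,\p}_{\alpha+1}$, see Lemma \ref{lem:density}. Hence all solutions also belong to the space $\mathring U^{1,\p}_{\alpha+1}$ in which the solutions of \cite{Ve} are found.

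\subsection{Non-uniqueness}
Our main result is the following.
\begin{theo}\label{thm:main}
Assume \eqref{range}. Then there is a dense subset of $L^{\alpha+1}(\R^N)$ whose elements $u_0$ have the following properties.
\begin{enumerate}[(i)]
\item $u_0\in C^\infty(\R^N)$, $u_0(x)\to0$ as $|x|\to\infty$, and $u_0\in L^q(\R^N)$ for every $q\in(\alpha,\infty]$.
\item For every $T>0$, the Cauchy problem on $S_T$ with initial value $u_0$ has a continuum of distinct bounded solutions in the sense of Definition \ref{def:sol}.
\end{enumerate}
\end{theo}
Each of these solutions is a limit of trajectories of the $L^1$-contraction semigroup, whose initial densities converge to $b(u_0)$ in $L^r(\R^N)$ for all $r\in(1,\infty]$. Therefore the semigroup has no continuous extension to $L^r(\R^N)$ for any $r>1$, and no admissibility condition inherited from such approximations can restore uniqueness. The proof also shows that (ii) persists if a bounded function with small $L^1$-norm is added to $b(u_0)$.

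\subsection{Uniqueness and sharpness}
\begin{theo}\label{thm:unique}
Let $\alpha>0$, $p_j>1$ and $u_0\in L^{\alpha+1}(\R^N)$. The solution to the Cauchy problem is unique in each of the following cases:
\begin{enumerate}[(i)]
\item\label{u1} $\alpha=1$, or $p_j=2$ for all $j$;
\item\label{u2} $u_0\in L^\alpha(\R^N)$;
\item\label{u3} $\bar p\geq N$;
\item\label{u4} $\bar p<N$, $\max_jp_j<p_*$, $\alpha+1<p_*$, and $u_0\in L^q(\R^N)$ with $q=(\alpha+1)(1-1/p_*)$.
\end{enumerate}
\end{theo}
Cases \ref{u1} and \ref{u2} follow from classical arguments and are included for comparison. In case \ref{u4} we have $\alpha<q<\alpha+1$. For the isotropic equation we obtain a dichotomy.
\begin{cor}
Consider the first equation in \eqref{eq:models}, with $\alpha(N-p)\neq N(p-1)$. There is a $q\in(\alpha,\alpha+1]$ such that the solution is unique for all $u_0\in L^q(\R^N)\cap L^\infty(\R^N)$ if and only if
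\begin{align*}
\alpha=1,\qquad\text{or}\qquad p=2,\qquad\text{or}\qquad\alpha(N-p)<N(p-1).
\end{align*}
\end{cor}
\begin{proof}
If one of the three conditions holds, use Theorem \ref{thm:unique}. Otherwise \eqref{range} holds and Theorem \ref{thm:main} applies.
\end{proof}
The construction uses spikes of both signs, and it says nothing about nonnegative initial values. When $\bar p<N$ and \eqref{range} fails, we do not decide uniqueness in the full energy class beyond Theorem \ref{thm:unique}.

\section{Preliminaries}\label{sec:prelim}
Condition \eqref{range} is in force until the end of Section \ref{sec:nonunique}. Integrals without a domain are over $\R^N$, $\norm{\cdot}_r$ is the norm of $L^r(\R^N)$, and $\varrho_r$ is a standard mollifier of radius $r$. The letters $c$ and $C$ denote positive constants which may change from line to line, also when they appear as exponents. We put $\T_s u:=\max\{-s,\min\{u,s\}\}$ and
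\begin{align*}
\sigma:=N/\bar p>1,\qquad\sigma':=\tfrac{\sigma}{\sigma-1},\qquad\lambda:=(\sigma-1)(\alpha+1-p_*)>0.
\end{align*}
Note that $p_*=\frac{N-1}{\sigma-1}$ and $p_*-1=\frac{N-\sigma}{\sigma-1}=\sigma p_*-N$.

\subsection{Algebraic estimates and scaling}
With $w_j:=|\xi'_j|+|\xi_j-\xi'_j|$ we have the standard two-sided estimates
\begin{align}\label{alg}
\begin{aligned}
|A_j(\xi)-A_j(\xi')|&\simeq w_j^{p_j-2}|\xi_j-\xi_j'|,\\
(A_j(\xi)-A_j(\xi'))\cdot(\xi_j-\xi'_j)&\simeq w_j^{p_j-2}|\xi_j-\xi_j'|^2
\simeq\tfrac{|\xi_j|^{p_j}-|\xi_j'|^{p_j}}{p_j}-A_j(\xi')\cdot(\xi_j-\xi_j').
\end{aligned}
\end{align}
We also need the inequality
\begin{align}\label{alg2}
(A_j(\xi)-A_j(\xi'))\cdot(\xi_j-\xi'_j-\xi''_j)\geq-C\big(|\xi''_j||A_j(\xi')|+|\xi_j''|^{p_j}\big).
\end{align}
Indeed, the left-hand side is nonnegative if $|\xi_j|$ exceeds a large multiple of $|\xi_j'|+|\xi_j''|$, and otherwise \eqref{alg2} follows from monotonicity.

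For $a,\tau>0$, the \emph{$(a,\tau)$-rescaling} of $u$ is the function
\begin{align*}
a\,u\big((x_j/r_j)_j,\,t/\tau\big),\qquad r_j:=\tau^{1/p_j}a^{1-(\alpha+1)/p_j}.
\end{align*}
Rescaling preserves \eqref{eq:main}. It multiplies the density $b(u)$ by $a^\alpha$, a right-hand side by $a^\alpha/\tau$, and the mass $\int b(u)\d x$ by $a^\alpha\prod_jr_j^{N_j}=\tau^\sigma a^{-\lambda}$.

\subsection{The resolvent and the semigroup}
Let $X$ be the space of all $u\in L^{N/(\sigma-1)}(\R^N)$ with $\nabla_ju\in L^{p_j}(\R^N)$. By Lemma \ref{lem:density}, $\Co(\R^N)$ is dense in $X$, and Troisi's inequality \cite{Tr} gives
\begin{align}\label{sob}
\int|u|^{\frac N{\sigma-1}}\d x\leq C\Big(\int|\nabla u|^\p\d x\Big)^{\sigma'},\qquad u\in X.
\end{align}
We set
\begin{align*}
Lu:=-\nabla\cdot A(\nabla u),\qquad Y:=L^1(\R^N)\cap L^\infty(\R^N),\qquad\D:=\{u\in X\,|\,b(u),Lu\in Y\}.
\end{align*}
Let $u\in X$ and $Lu\in Y$. Then $\int A(\nabla u)\cdot\nabla\varphi\d x=\int Lu\,\varphi\d x$ for all $\varphi\in X$. If $\norm{Lu}_1\leq q$, we take $\varphi=\T_su$, apply \eqref{sob}, and integrate over the levels using $\alpha>p_*-1$. This gives in turn
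\begin{align}\label{levels}
\int|\nabla\T_su|^\p\d x\leq sq,\qquad|\{|u|>s\}|\leq Cq^{\sigma'}s^{1-p_*},\qquad\int|\T_su|^\alpha\d x\leq Cq^{\sigma'}s^{\alpha+1-p_*}.
\end{align}

For $\rho\in Y$ and $h>0$, the equation $b(u)+hLu=\rho$ has a unique solution in $X\cap L^{\alpha+1}(\R^N)$, obtained by minimizing a strictly convex functional. Write $J_h\rho:=b(u)$. Testing with monotone functions of $u$, and with truncations of the difference of two solutions, shows that $u\in\D$ and
\begin{align}\label{contr}
\norm{J_h\rho}_r\leq\norm\rho_r\quad(1\leq r\leq\infty),\qquad\norm{(J_h\rho-J_h\tilde\rho)_+}_1\leq\norm{(\rho-\tilde\rho)_+}_1.
\end{align}
If $\rho=b(v)$ with $v\in\Co(\R^N)$, testing with $u-v$ shows that $J_h\rho\to\rho$ in measure as $h\to0$, and then in $L^1$ by \eqref{contr}. Thus the closure of the operator $b(u)\mapsto Lu$ is $m$-accretive and densely defined in $L^1(\R^N)$. By \cite[Theorem I and its proof]{CrLi}, $J_h^{\lfloor t/h\rfloor}\rho$ converges in $L^1$ as $h\to0$, locally uniformly in $t$, to an order preserving contraction semigroup $\Sg(t)\rho$. Moreover, if $\rho=b(u)$ with $u\in\D$, then $t\mapsto\Sg(t)\rho$ is Lipschitz continuous into $L^1$ and
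\begin{align}\label{CL}
\norm{J_h^{n+1}\rho-J_h^n\rho}_1\leq h\norm{Lu}_1,\qquad\norm{\Sg(t)\rho-J_h^{\lfloor t/h\rfloor}\rho}_1\leq C(\sqrt{th}+h)\norm{Lu}_1.
\end{align}
Applying this to $J_h\rho$ we obtain
\begin{align}\label{CL2}
\norm{\Sg(nh)\rho-J_h^n\rho}_1\leq C\sqrt n\,\norm{\rho-J_h\rho}_1,\qquad\rho\in Y,\quad n\geq1.
\end{align}
The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:limit}
Let $\rho_k\in Y$ be bounded in $L^\infty$ and converge to $b(u_0)$ in $L^{(\alpha+1)/\alpha}(\R^N)$. Then there are a subsequence and a bounded solution $u$ with initial value $u_0$ such that $\int\chi\,\Sg(t)\rho_k\d x\to\int\chi\,b(u(t))\d x$ uniformly on $[0,T]$, for every $\chi\in\Co(\R^N)$.
\end{lem}

The next lemma says that diffusion can be neglected during a short time. Its proof is Kruzhkov's interpolation argument.

\begin{lem}\label{lem:ramp}
Let $K\geq2$. Suppose that $\rho^0$ and $g$ are supported in $\{|x|\le K\}$ and have $C^{0,\min\{\alpha,1\}}$-norms at most $K$. Let $\rho^n=J_h(\rho^{n-1}+c_ng)$, where $\sum_n|c_n|\leq1$. If $nh\leq1$, then
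\begin{align*}
\norm{\rho^n-\rho^0-(c_1+\dots+c_n)g}_1\leq K^C(nh)^c .
\end{align*}
\end{lem}
\begin{proof}
Write $\rho^l=b(u^l)$, and let $w$ be the function to be estimated, so that $w=\nabla\cdot\sum_{l\leq n}hA(\nabla u^l)$. We have $|\rho^l|\leq2K$, and testing with $u^l$ gives $h\sum_l\int|\nabla u^l|^\p\d x\leq K^C$. By H\"older's inequality,
\begin{align*}
h\sum_{l\leq n}\int_{\{|x|<3K\}}|A(\nabla u^l)|\d x\leq K^C(nh)^c=:\delta .
\end{align*}
Let $\chi$ be a cut-off function between the balls of radii $K$ and $2K$. Testing with $(1-\chi)\T_su^l/s$, letting $s\to0$ and summing over $l$ yields $\int_{\{|x|>2K\}}|w|\d x\leq C\delta$. By \eqref{contr} and translation invariance, $\norm{w-w*\varrho_r}_1\leq K^Cr^{\min\{\alpha,1\}}$ for $r\leq1$. Finally $\int_{\{|x|<2K\}}|w*\varrho_r|\d x\leq C\delta/r$. Take for $r$ a small power of $nh$.
\end{proof}

\subsection{Spikes}
Let $\Gamma\in X$ be the solution of $L\Gamma=1_{\{|x|<1\}}$. It is nonnegative, and it is bounded by \eqref{sob} and Stampacchia's truncation argument. By \eqref{levels}, $\Gamma\in\D$.

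\begin{lem}\label{lem:Gamma}
For all $s>0$ and all $j$ we have $\Gamma\leq s$ a.e. in $\{|x_j|>Cs^{1-p_*/p_j}\}$.
\end{lem}
\begin{proof}
Suppose that $r\geq1$ and $\Gamma\leq2s$ in $\{|x_j|>r\}$. We claim that $\Gamma\leq s$ in $\{|x_j|>r+R\}$, where $R=\Lambda s^{1-p_*/p_j}$ and $\Lambda$ is a large constant. Put
\begin{align*}
\kappa_n=s(1-2^{-n-1}),\qquad r_n=r+R(1-2^{-n}),\qquad y_n=s^{p_*-1}|\{\Gamma>\kappa_n,\ |x_j|>r_n\}| .
\end{align*}
Let $\chi=\chi(|x_j|)$ increase linearly from $0$ to $1$ on $[r_n,r_{n+1}]$, and test the equation with $w=\chi^{p_j}(\Gamma-\kappa_n)_+$. Young's inequality gives
\begin{align*}
\int|\nabla w|^\p\d x\leq C(2^ns/R)^{p_j}s^{1-p_*}y_n=C2^{np_j}\Lambda^{-p_j}s\,y_n .
\end{align*}
By \eqref{sob}, $y_{n+1}\leq C^{n+1}(\Lambda^{-p_j}y_n)^{\sigma'}$, and $y_0\leq C$ by \eqref{levels}. Hence $y_n\to0$ if $\Lambda$ is large, which proves the claim. Apply it successively with $s=2^{-l}\norm\Gamma_\infty$, $l\geq1$. Since $p_j<p_*$, the numbers $R$ grow geometrically, and the lemma follows.
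\end{proof}

We define
\begin{align*}
\beta(t):=\Sg(t)b(\Gamma),\qquad\beta^h(t):=J_h^{\lfloor t/h\rfloor}b(\Gamma),\qquad m(t):=\int\beta(t)\d x,\qquad m^h(t):=\int\beta^h(t)\d x.
\end{align*}
Since $L\Gamma\geq0$, \eqref{contr} shows that $0\leq\beta^h(t)\leq b(\Gamma)$. The functions $m$ and $m^h$ are nonincreasing.

\begin{lem}\label{lem:ext}
There is $T_0\in(0,\infty)$ such that $m(t)=0$ for $t\geq T_0$ and $m(t)\geq c(T_0-t)^\sigma$ for $t\leq T_0$.
\end{lem}
\begin{proof}
Let $0\leq u\in\D$. We apply \eqref{sob} to $\T_{2r}u-\T_ru$, multiply by $r^{(\lambda-1)\sigma'}$ and sum over dyadic $r$. Since $N+(\lambda-1)\sigma=(\sigma-1)(\alpha+\lambda)$ and $\sigma'>1$, the result is
\begin{align*}
\int u^{\alpha+\lambda}\d x\leq C\Big(\int_{\{u>0\}}u^{\lambda-1}|\nabla u|^\p\d x\Big)^{\sigma'}.
\end{align*}
Let $b(u^n)=J_h^nb(\Gamma)$ and $E_n=\int(u^n)^{\alpha+\lambda}\d x$. Testing with $((u^n)^\lambda-\delta)_+$, letting $\delta\to0$ and using convexity, we get $E_n+chE_n^{1/\sigma'}\leq E_{n-1}$. In the limit $h\to0$, the Lipschitz function $E(t)=\int\beta(t)^{1+\lambda/\alpha}\d x$ satisfies $(E^{1/\sigma})'\leq-c$ as long as it is positive. Thus it has a first zero $T_0$, and $c(T_0-t)^\sigma\leq E(t)\leq Cm(t)$.
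\end{proof}

From now on we replace $\Gamma$ by a rescaling for which $T_0=1$. A \emph{spike} of weight $\mu$, lifetime $\tau$ and center $\bar x$ is a function $B$ obtained from some $\pm b^{-1}(\beta^h(t))$ by the $(a,\tau)$-rescaling with $\tau^\sigma a^{-\lambda}=\mu$, followed by the translation by $\bar x$.

\begin{lem}\label{lem:spike}
Let $B$ be a spike, $q:=\mu/\tau$, $s>0$ and $\tilde B:=B-\T_sB$. Then $\norm{b(B)}_1\leq C\mu$, $\norm{LB}_1\leq Cq$, and the following statements hold.
\begin{enumerate}[(i)]
\item\label{s1} $\tilde B$ vanishes where $|x_j-\bar x_j|>R_j(s):=Cs^{1-p_*/p_j}q^{1/((\sigma-1)p_j)}$ for some $j$.
\item\label{s2} $\int|A_j(\nabla\tilde B)|\d x\leq CqR_j(s)$.
\item\label{s3} $\norm{b(B)-b(\tilde B)}_1\leq C(q^{\sigma'}+s\mu)$ if $s\leq\frac12$.
\item\label{s4} $|\int A(\nabla\tilde B)\cdot\nabla\varphi\d x|\leq Cq\norm\varphi_\infty$ for $\varphi\in X\cap L^\infty(\R^N)$.
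\end{enumerate}
\end{lem}
\begin{proof}
We may assume $B\geq0$. The first two bounds and \ref{s1} follow by scaling from \eqref{contr}, \eqref{CL} and Lemma \ref{lem:Gamma}. By \eqref{levels} and H\"older's inequality,
\begin{align*}
\int_{\{r<B<2r\}}|A_j(\nabla B)|\d x\leq C(rq)^{1/p_j'}(q^{\sigma'}r^{1-p_*})^{1/p_j}\leq CqR_j(r),
\end{align*}
and summing over $r=2^ls$, $l\geq0$, gives \ref{s2}. For \ref{s3}, use $|b(B)-b(\tilde B)|\leq(\T_1B)^\alpha+CsB^\alpha$ and \eqref{levels}. Finally, let $H=\T_\delta\tilde B/\delta$. Then $\int|A(\nabla B)\cdot\nabla H|\d x=\int LB\,H\d x\leq Cq$. Testing with $\varphi H$ and letting $\delta\to0$ proves \ref{s4}.
\end{proof}

\subsection{Prescribing the loss of mass}
By combining spikes of different ages, lifetimes and signs we can approximate any rate of mass loss. It is essential that the cost is only polynomial in the accuracy.

\begin{lem}\label{lem:timer}
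Let $K$ be sufficiently large, and let $\gamma\in\Co((0,K))$ satisfy $\norm\gamma_{C^2}\leq K$. Then there are at most $K^C$ pairs $(\phi_\nu,\tau_\nu)$, with $\norm{\phi_\nu}_{C^1([0,1])}\leq K^C$ and $1\leq\tau_\nu\leq K^C$, such that
\begin{align}\label{timer}
\int_0^\infty\Big|\gamma+\sum_\nu m_\nu'\Big|\d t\leq\frac1K,\qquad\text{where}\quad m_\nu(t):=\int_0^1\phi_\nu(s)\,m(s+t/\tau_\nu)\d s .
\end{align}
\end{lem}
\begin{proof}
After a dilation of time we may assume that $\supp\gamma\subset(0,1)$ and $\norm\gamma_{C^2}\leq K^4$. We may use complex $\phi_\nu$ and take real parts at the end. Expanding $e^t\gamma(t)$ in a Fourier series on $[0,K]$, we find
\begin{align*}
\sum_{l\geq0}e^{-lK}\gamma(t-lK)=\sum_{\nu\in\mathbb Z}c_\nu e^{-w_\nu t}\quad(t\geq0),\qquad w_\nu=1+\frac{2\pi i\nu}K,\qquad|c_\nu|\leq\frac{K^C}{1+\nu^2}.
\end{align*}
Hence the sum over $|\nu|\leq K^C$ is within $1/(2K)$ of $\gamma$ in $L^1(0,\infty)$. It remains to approximate $e^{-wt}$, where $\operatorname{Re}w=1$ and $|w|\leq K^C$, by a function of the form $m_\nu$, with an error whose total variation is below a given negative power of $K$.

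The entire function $\hat m(\omega):=\int_0^1m(1-r)e^{-\omega r}\d r$ is bounded for $\operatorname{Re}\omega\geq0$. By Lemma \ref{lem:ext}, $\hat m(\Lambda)\geq c\Lambda^{-\sigma-1}$ for real $\Lambda\geq1$. Fix an integer $n\geq2(\sigma+1)$ and consider
\begin{align*}
G(\omega):=\hat m(\omega)\Big(\frac{4\Lambda\omega}{(\Lambda+\omega)^2}\Big)^n,\qquad|G(\omega)|\leq C|\hat m(\omega)|\min\Big\{\frac{|\omega|}\Lambda,\frac\Lambda{|\omega|}\Big\}^n\quad\text{for }\operatorname{Re}\omega\geq0 .
\end{align*}
By the maximum principle in the sector $|\arg\omega|\leq|\arg w|$ and the symmetry $|G(\bar\omega)|=|G(\omega)|$, there is a point $\omega=\tau w$, $\tau>0$, with $|G(\omega)|\geq G(\Lambda)=\hat m(\Lambda)$. (If $w=1$, take $\omega=\Lambda$.) Consequently
\begin{align*}
|\hat m(\omega)|\geq c\Lambda^{-\sigma-1},\qquad c\Lambda^{1/2}\leq|\omega|\leq C\Lambda^{3/2}.
\end{align*}
We take for $\Lambda$ a power of $K$ so large that $\tau\geq K$. As $m$ vanishes on $[1,\infty)$,
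\begin{align*}
\int_0^1e^{-\omega(1-s)}m(s+t)\d s=\hat m(\omega)e^{-\omega t}-\int_{(1-t)_+}^1m(1-r)e^{-\omega(t+r)}\d r .
\end{align*}
The derivative of the last term is bounded by $C|\omega|e^{-\tau\max\{1,t\}}$. Divide by $\hat m(\omega)$ and replace $t$ by $t/\tau$. The left-hand side then has the form $m_\nu$, and it differs from $e^{-wt}$ by a function of total variation at most $K^Ce^{-K}$.
\end{proof}

\section{Compression of a perturbation}\label{sec:pump}
Here we construct a right-hand side which changes a small perturbation into one of a prescribed shape, with almost no loss of mass. Let $Q:=\{|x_j|<1\text{ for all }j\}$, and define
\begin{align*}
\psi_j(r):=\int_0^r(s(1-s))^{\frac1{p_j-1}}\d s\quad(0\leq r\leq1),\qquad\Psi(x):=\sum_j\psi_j(|x_j|),\qquad\zeta:=c_0(s_0-\Psi)_+^{n_0}1_Q .
\end{align*}
Here $0<s_0<\min_j\psi_j(1)$, and $c_0$ is chosen so that $\int\zeta\d x=1$. Since $A_j(\nabla\Psi)=(1-|x_j|)x_j$, we can fix $n_0\geq2$ so large that $A(\nabla b^{-1}(\zeta))$ is Lipschitz continuous. The support of $\zeta$ shrinks to the origin as $s_0\to0$. Constants may now depend on $s_0$ and on the number $C_0$ below.

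\begin{lem}\label{lem:pump}
For each $C_0\geq1$ there is $C_1>0$ such that the following holds for all large integers $k$, with $\eta_k:=k^{-C_1}$. There are $T_k\in[1,k^C]$, a positive integer $n_k\leq k^C$ and a function
\begin{align*}
f_k(x,t)=\gamma'(t)g_1(x)+\gamma(t)g_2(x),\qquad\gamma\in\Co((0,T_k)),\qquad\norm\gamma_{C^3}+\norm{g_1}_\infty+\norm{g_2}_\infty\leq k^C,
\end{align*}
with $g_1,g_2$ supported in $\{k^{-C}\leq|x|\leq C\}$, which have this property. Let $z\geq0$ be supported in $Q$, with $\int z\d x=1$ and $\norm z_{W^{1,\infty}}\leq C_0$. Let $\iota\in\{0,1\}$, let $\bar n$ be a multiple of $n_k$, and let $h=T_k/\bar n$. Then the sequence
\begin{align*}
\rho^0=\iota\eta_kz,\qquad\rho^n=J_h\Big(\rho^{n-1}+\int_{(n-1)h}^{nh}f_k\d t\Big)
\end{align*}
satisfies $\norm{\rho^{\bar n}-\iota\eta_k\zeta}_1\leq C\eta_kk^{-2}$.
\end{lem}

\begin{proof}
We will choose $d,\eta\in(0,1)$ and positive integers $\bar T,\Lambda$. In this proof $K$ denotes quantities bounded by a power of $k$ which do not depend on these four parameters.

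\smallskip
\noindent\textbf{Step 1: The background.} We extend $\psi_j$ to a $C^1$-function on $[0,\infty)$. On $[1,1+d]$ we require
\begin{align*}
\psi_j'=0\quad\text{if }p_j>2,\qquad|\psi_j'|^{p_j-2}\psi_j'=\Lambda^{p_j-1}\sin\big(2\pi\Lambda(r-1)/d\big)\quad\text{if }p_j<2,
\end{align*}
and for $r>1+d$ we let $\psi_j'=(r-1-d)^{1/(p_j-1)}$. Then $\Psi\geq0$, $\Psi$ tends to infinity at infinity, and $A(\nabla\Psi)$ is locally Lipschitz. In $Q':=\{|x_j|<1+d\text{ for all }j\}$ we have $\Psi\leq s_1:=\sum_j(\psi_j(1)+1)$. Using $\alpha\neq1$, define
\begin{align*}
H(s):=\big(c_0(s_0-s)_+^{n_0}+k^{-2}e^{-s}\big)^{\frac1{\alpha-1}},\qquad0\leq s\leq s_1 .
\end{align*}
On this interval $H$ and $|H'|$ lie between $1/K$ and $K$, and $|H''|\le K$. To extend $H$, write $H'=|G|^{\kappa-1}G$ with $\kappa=\max_jp_j'$, and continue $G$ affinely on three unit intervals. We let $G$ vanish at $s_1+1$ and on $[s_1+3,\infty)$, and choose $G(s_1+2)$ so that $H(s_1+3)=0$.

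Set $U:=H(\Psi)$. This function is supported in a fixed ball, and the Lipschitz norms of $U$ and $A(\nabla U)$ are at most $K(\Lambda/d)^C$. In particular $U\in\D$. Moreover,
\begin{align}\label{capacity}
1/K\leq U\leq K\quad\text{in }Q',\qquad b'(U)=\alpha(\zeta+k^{-2}e^{-\Psi})\quad\text{in }Q.
\end{align}

\smallskip
\noindent\textbf{Step 2: Energy estimates.} Let $h$ divide $\bar T$. For $1\leq n\leq n':=\bar T/h$ consider
\begin{align}\label{hold}
b(v^n)+h(Lv^n-LU)=b(v^{n-1}),\qquad b(v^0)=b(U)+\eta z .
\end{align}
We use the notation
\begin{align*}
y^n=v^n-U,\qquad z^n=b(v^n)-b(U),\qquad F^n=A(\nabla v^n)-A(\nabla U),\qquad D^n=\int F^n\cdot\nabla y^n\d x .
\end{align*}
By \eqref{contr}, $z^n\geq0$ and $\int z^n\d x\leq\eta$. Testing \eqref{hold} with $(y^n-\sup y^0)_+$ shows inductively that $0\leq y^n\leq\sup y^0\leq K\eta$. The quantity
\begin{align*}
\int\tfrac\alpha{\alpha+1}\big(|v^n|^{\alpha+1}-|U|^{\alpha+1}\big)-Uz^n\d x
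\end{align*}
is nonnegative, and for $n=0$ it is at most $\int y^0z^0\d x\leq K\eta^2$. Testing with $y^n$ and using convexity, we see that it decreases by at least $hD^n$ in the $n$th step. Likewise, testing with $v^n-v^{n-1}$ shows that
\begin{align*}
\int\sum_j\tfrac1{p_j}\big(|\nabla_jv^n|^{p_j}-|\nabla_jU|^{p_j}\big)-A(\nabla U)\cdot\nabla y^n\d x
\end{align*}
is nonincreasing in $n$. By \eqref{alg} this integral is comparable to $D^n$. We conclude that
\begin{align}\label{diss}
h\sum_{n=1}^{n'}D^n\leq K\eta^2,\qquad D^{n'}\leq K\eta^2/\bar T .
\end{align}

\smallskip
\noindent\textbf{Step 3: The mass leaving $Q$.} Let $\chi=\prod_j\chi_j(|x_j|)$, where $\chi_j$ decreases from $1$ to $0$ on $[1,1+d]$ and $|\chi_j'|\leq2/d$. If $p_j<2$, we let $\chi_j$ decrease only where the sine in Step 1 has modulus at least $\frac12$. Where $\nabla_j\chi\neq0$ we then have $|\nabla_jU|\geq\Lambda/K$ if $p_j<2$, and $\nabla_jU=0$ if $p_j>2$. There, by \eqref{alg},
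\begin{align*}
|F^n_j|^2\leq K\Lambda^{p_j-2}F_j^n\cdot\nabla_jy^n\quad(p_j<2),\qquad|F_j^n|^{p_j'}=F_j^n\cdot\nabla_jy^n\quad(p_j>2).
\end{align*}
We test \eqref{hold} with $\chi$, sum over $n$, and use \eqref{diss} and H\"older's inequality. Since $z^{n'}\leq K\eta$ in $Q'$ and $|Q'\setminus Q|\leq Cd$, we obtain
\begin{align}\label{leak}
\eta-\int_Qz^{n'}\d x\leq Kd\,\eta+\frac{K\bar T}d\Big(\sum_{p_j<2}\Lambda^{\frac{p_j-2}2}+\sum_{p_j>2}\eta^{\frac{p_j-2}{p_j}}\Big)\eta .
\end{align}

\smallskip
\noindent\textbf{Step 4: The final shape.} If $p_j>2$, then $\int_Q|\nabla_jU|^{2-p_j}\d x\leq K$, because $(p_j-2)/(p_j-1)<1$. If $p_j<2$, we use that $|\nabla_jU|\leq K$ in $Q$. In both cases \eqref{alg} and H\"older's inequality give $\int_Q|\nabla_jy^{n'}|\d x\leq K(D^{n'})^{1/2}$, provided that $D^{n'}\leq1$. By Poincar\'e's inequality and \eqref{diss}, $y^{n'}$ is within $K\eta\bar T^{-1/2}$ of a constant in $L^1(Q)$. Since $|z^{n'}-b'(U)y^{n'}|\leq K\eta^2$ in $Q$, it follows from \eqref{capacity} that for some number $\bar y$,
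\begin{align}\label{shape}
\int_Q\big|z^{n'}-\bar y(\zeta+k^{-2}e^{-\Psi})\big|\d x\leq K(\bar T^{-1/2}+\eta)\eta .
\end{align}
Now choose $d$, $\bar T$, $\Lambda$ and $\eta=\eta_k$, in this order, as powers of $k$, so that $D^{n'}\leq1$ and the right-hand sides of \eqref{leak} and \eqref{shape} are at most $\eta k^{-2}$. Recalling that $\int z^{n'}\d x\le\eta$, we get $|\bar y-\eta|\leq C\eta k^{-2}$, and hence
\begin{align}\label{held}
\norm{b(v^{n'})-b(U)-\eta\zeta}_1\leq C\eta k^{-2}.
\end{align}

\smallskip
\noindent\textbf{Step 5: Switching the background on and off.} Let $\delta$ be a negative integer power of $k$, and put $T_k=\bar T+2\delta$ and $n_k=T_k/\delta$. Let $\gamma\in\Co((0,T_k))$ increase to $1$ on $[0,\delta]$, equal $1$ on $[\delta,\bar T+\delta]$ and then decrease, with $\norm\gamma_{C^3}\leq C\delta^{-3}$. Take first $g_1=b(U)$ and $g_2=LU$.

On the first and last intervals the term $\gamma g_2$ contributes at most $\delta\norm{LU}_1$ in $L^1$. If $\delta$ is small enough, Lemma \ref{lem:ramp} therefore shows that, up to errors $\eta k^{-2}$, the first interval takes $\iota\eta z$ to $b(U)+\iota\eta z$ and the last one takes $b(U)+\iota\eta\zeta$ to $\iota\eta\zeta$. On the middle interval $b(U)$ is stationary, and for $\iota=1$ we have \eqref{held}. By \eqref{contr} these errors simply add. Finally we set $g_1$ and $g_2$ equal to zero on a ball $\{|x|<k^{-C}\}$ so small that $f_k$ changes by at most $\eta k^{-2}$ in $L^1(\R^N\times(0,T_k))$.
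\end{proof}

\section{Non-uniqueness of solutions}\label{sec:nonunique}
\noindent\textbf{Proof of Theorem \ref{thm:main}.} Let $\Phi$ be a continuous, piecewise affine function with compact support. Such functions are dense in $L^{\alpha+1}(\R^N)$, and we will construct the initial value close to $\Phi$. The construction consists of \emph{stages}, indexed by the integers $k\geq k_0$, where $k_0$ is large. Stage $k+1$ takes place before stage $k$. Constants may depend on $\Phi$, but not on $k$ or $k_0$.

A quantity is called \emph{moderate} if it is bounded by $\exp(Ck^{1/3})$, and \emph{negligible} if it is bounded by $\exp(-ck^{1/2})$. We denote such bounds by $M$ and $\eps$ respectively; they may change from line to line. Thus $M\eps^c$ is negligible for every fixed $c>0$.

\medskip
\noindent\textbf{Step 1: The stages.} Since $N+\alpha>\sigma p_*$, the numbers $\lambda_j:=\frac{N+\alpha}{\sigma p_j}-1$ are positive. Choose $s_0$ in Section \ref{sec:pump} so that $|x_j|<\frac12e^{-\lambda_j}$ on $\supp\zeta$ for all $j$. Choose $C_0$ so that Lemma \ref{lem:pump} applies to every $z$ obtained from $\zeta$ by a mass preserving dilation of the variables $x_j$ with factors in $[1,2e^{\lambda_j}]$. Let $\eta_k,T_k,n_k,f_k$ be given by that lemma, and put $\Theta_k:=(\eta_ke^{\lambda k})^{-1/\sigma}$.

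To describe a function \emph{in $k$-units} means to give the function of which it is the $(e^{-k},\Theta_k)$-rescaling, and similarly for densities and right-hand sides. In the original variables, the $k$-units of mass, of time and of length in the block $x_j$ are
\begin{align}\label{units}
\eta_k^{-1},\qquad\eta_k^{-1/\sigma}e^{-\lambda k/\sigma},\qquad\eta_k^{-1/(\sigma p_j)}e^{\lambda_jk}.
\end{align}
Stage $k$ occupies the time interval $[t_{k+1},t_k]$, where $t_k:=\sum_{l\geq k}\Theta_lT_l\to0$. In $k$-units this interval has length $T_k$, and $c\leq t_{k+1}\leq k^C$. We regard $f_k$ as given in $k$-units, and shift it in time so that it is supported in this interval.

Let $z_k$ be the density which equals $\eta_k\zeta$ in $k$-units. In the original variables it has mass one, and $\norm{z_k}_\infty\leq Ce^{-\alpha k}$. Since $\eta_{k+1}/\eta_k\to1$, the density $z_{k+1}$ has in $k$-units the form $\eta_kz$, with $z$ as in Lemma \ref{lem:pump}.

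\medskip
\noindent\textbf{Step 2: Replacing the right-hand side by spikes.} In this step we use $k$-units. Apply Lemma \ref{lem:timer} to $\gamma'$ and $\gamma$, with $K$ a large power of $k$. We obtain at most $k^C$ triples $(g_\nu,\phi_\nu,\tau_\nu)$, in which $g_\nu$ is one of the two spatial factors of $f_k$, $\norm{\phi_\nu}_{C^1}\leq k^C$ and $1\leq\tau_\nu\leq k^C$, such that
\begin{align}\label{f-approx}
\int_0^\infty\Big\|f_k+\sum_\nu g_\nu m_\nu'\Big\|_1\d t\leq\eta_kk^{-3}.
\end{align}
When we change units, $g_\nu$ is transformed as a density. Define
\begin{align*}
\theta_k:=e^{-\sqrt k},\qquad Z_k:=\{|x_j|<\theta_k^{2/p_j'}\text{ for all }j\},\qquad\mu_k:=e^{k^{1/3}}|Z_k|\leq M\theta_k^{2(N-\sigma)} .
\end{align*}
Divide $\R^N$ into cubes $P$ of side $\ell_k:=\theta_k^{c_1}$, where the constant $c_1>0$ is so small that $\operatorname{diam}Z_k\leq\ell_k$ and $\mu_k\ell_k^{-N}$ is negligible.

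For each $P$ and $\nu$, consider the measure $(\int_Pg_\nu\d x)\phi_\nu(s)\d s$ on $[0,1]$. Put an atom $\mu_k$ wherever the distribution function of its positive part first reaches a positive multiple of $\mu_k$. Do the same for the negative part, with atoms $-\mu_k$. The resulting atomic measure differs from the given measure by at most $2\mu_k$ on each interval starting at $0$. Hence
\begin{align}\label{sample}
\text{their integrals of a nonincreasing function with values in $[0,m(0)]$ differ by at most $C\mu_k$.}
\end{align}
Each atom $i$ has a sign, a position $s_i\in[0,1]$, a lifetime $\tau_i=\tau_\nu$ and a cube $P$. There are at most $k^C|P|/\mu_k$ atoms for each cube, and at most $k^C/\mu_k$ altogether.

To each atom we assign a center $\bar x^i\in P$, in such a way that the \emph{cells} $\bar x^i+Z_k$ of all stages are pairwise disjoint and stay away from $\supp\Phi$. This is done one atom at a time, for $k=k_0,k_0+1,\dots$. All cells of stage $k$ lie in a set $\{k^{-C}\leq|x|\leq C\}$. By \eqref{units} they automatically avoid $\supp\Phi$ and the cells of the stages $l<k-k^{1/4}$. For $k-k^{1/4}\leq l\leq k$, the $l$-units and the $k$-units differ by factors of at most $e^{Ck^{1/4}}$, and $\theta_l,\mu_l,\ell_l$ are comparable to $\theta_k,\mu_k,\ell_k$. So at most $e^{Ck^{1/4}}|P|/\mu_k$ cells already placed can meet a cell centered in $P$, and each of them excludes a set of centers of measure at most $C|Z_k|$. The excluded set has measure at most $e^{Ck^{1/4}-k^{1/3}}|P|<|P|$, so a center can be chosen.

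Let $\beta_i(t)$ be the density $\beta(s_i+t/\tau_i)$, rescaled to weight $\mu_k$ and lifetime $\tau_i$, centered at $\bar x^i$ and given the sign of the atom. Define $\beta_i^h(t)$ in the same way from $\beta^{h/\tau_i}(s_i+t/\tau_i)$. Then
\begin{align*}
\beta_i(t)=0\quad\text{for }t\geq\tau_i,\qquad\beta_i^h(t+h)=J_h\beta_i^h(t)\quad\text{for }t\geq0 .
\end{align*}
Let $B=b^{-1}(\beta_i^h(t))$ with arbitrary $h$ and $t$, and let $\tilde B:=B-\T_{\theta_k}B$. Let $\chi_i$ be a cut-off function supported in the cell, equal to one on $\bar x^i+\frac12Z_k$, with $|\nabla_j\chi_i|\leq C\theta_k^{-2/p_j'}$. In Lemma \ref{lem:spike} we have $q\leq\mu_k$, and therefore
\begin{align*}
R_j(s)\leq M\theta_k^{2/p_j'}(\theta_k^2/s)^{p_*/p_j-1}.
\end{align*}
Since $p_j<p_*$, it follows that $|B|\leq M\theta_k^2<\theta_k$ outside $\bar x^i+\frac12Z_k$. In particular $\chi_i=1$ where $\tilde B\neq0$. Lemma \ref{lem:spike} and \eqref{levels} now give
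\begin{gather}
\label{sp1}|\{\tilde B\neq0\}|+\norm{A(\nabla\tilde B)}_1+\norm{b(B)-b(\tilde B)}_1+\int|\nabla(B-\tilde B)|^\p\d x\leq\eps\mu_k,\\
\label{sp2}\int|A_j(\nabla B)\cdot\nabla_j\chi_i|^{p_j'}\d x\leq C\theta_k^{-2}\int|\nabla\T_{M\theta_k^2}B|^\p\d x\leq M\mu_k .
\end{gather}
A tilde on a spike will always refer to this truncation, performed in the units of its own stage.

\medskip
\noindent\textbf{Step 3: The initial value and the main estimate.} Summing over the atoms of stage $k$, we define in $k$-units
\begin{align*}
D_k(t):=\sum_i\beta_i(t),\qquad W_k:=\sum_i\tilde B_i,\qquad\text{where }b(B_i)=\beta_i^h(0)\text{ with }h=e^{-k}.
\end{align*}
By \eqref{sp1}, \eqref{CL} and the Lipschitz continuity of $\beta$, we have in $k$-units
\begin{align}\label{wake}
\norm{b(W_k)-D_k(t)}_1\leq\eps+k^Ct .
\end{align}
The number of spikes and their heights are at most $e^{C\sqrt k}$. Hence, in the original variables,
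\begin{align}\label{sizes}
\norm{b(W_k)}_1+\norm{D_k(t)}_1\leq k^C,\qquad\norm{b(W_k)}_\infty+\norm{D_k(t)}_\infty\leq e^{-\alpha k/2}.
\end{align}
In the original variables we now set, with all sums restricted to $l\geq k_0$,
\begin{align*}
\bar u_0:=\Phi+\sum_lW_l,\qquad\rho_k:=b(\Phi)+\sum_{l<k-k^{1/4}}b(W_l)+\sum_{l\geq k-k^{1/4}}D_l(t_k).
\end{align*}
By \eqref{units}, $D_l(t)=0$ if $l>k+k^{1/4}$ and $t\geq t_{k+1}$. Thus $\rho_k\in Y$. The terms of $\bar u_0$ have disjoint supports, so \eqref{sizes} shows that $\rho_k\to b(\bar u_0)$ in $L^r$ for every $r\in(1,\infty]$. In Steps 4--6 we prove that
\begin{align}\label{key}
\norm{\Sg(t_k-t_{k+1})(\rho_{k+1}+\iota z_{k+1})-\rho_k-\iota z_k}_1\leq Ck^{-2},\qquad\iota\in\{0,1\}.
\end{align}

\medskip
\noindent\textbf{Step 4: Reduction to a single time step.} Fix $k$ and $\iota$. Until the end of Step 6 we use $k$-units, in which the bound required in \eqref{key} is $C\eta_kk^{-2}$. Let $W:=\Phi+\sum_{l<k-k^{1/4}}W_l$. We claim that, with $\omega:=e^{-ck^{1/4}}$ and for $\varphi\in X\cap L^\infty(\R^N)$,
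\begin{align}\label{dormant}
\norm{b(W)}_1\leq k^C,\qquad|\{W\neq0\}|+\norm{A(\nabla W)}_1\leq\eps,\qquad\Big|\int A(\nabla W)\cdot\nabla\varphi\d x\Big|\leq\omega\norm\varphi_\infty .
\end{align}
The first bound follows from \eqref{sizes}. The other three quantities scale like volume, like mass times length over time, and like mass over time. By \eqref{units}, each of them gains a factor $k^Ce^{-c(k-l)}$ when we pass from $l$-units to $k$-units. For the terms $W_l$ the claim therefore follows from \eqref{sp1}, Lemma \ref{lem:spike}\ref{s4} and $\sqrt l+k-l\geq\sqrt k$. The function $\Phi$ contributes at most $e^{-ck}$, because $L\Phi$ is a finite measure.

Call a stage $l$ \emph{active} if $|l-k|\leq k^{1/4}$. From now on, $i$ runs over the atoms of the active stages. The units of these stages differ from $k$-units by factors of at most $e^{Ck^{1/4}}$. Hence \eqref{sp1} and \eqref{sp2}, summed over $i$, hold with right-hand sides $\eps$ and $M$. Choose a multiple $\bar n$ of $n_k$ with $e^{k^{1/3}}\leq\bar n\leq2e^{k^{1/3}}$, and put
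\begin{align*}
h:=T_k/\bar n,\qquad t^n:=t_{k+1}+nh,\qquad b(B_i^n):=\beta_i^h(t^n).
\end{align*}
For a triple $\nu$ of an active stage, define $m_\nu^h$ as $m_\nu$ in \eqref{timer}, with $m^{h/\tau_\nu}$ in place of $m$. In these integrals the time derivative can be moved onto $\phi_\nu$, at the cost of two boundary terms. So \eqref{CL} gives, on $[0,t_k]$,
\begin{align}\label{discr}
\sum_i\norm{\beta_i^h-\beta_i}_1\leq e^{-ck^{1/3}},\qquad|(m_\nu^h-m_\nu)'|\leq e^{-ck^{1/3}},\qquad|(m_\nu^h)'|\leq e^{Ck^{1/4}} .
\end{align}
Let
\begin{align*}
F_l^n:=\frac1h\sum_{\nu\text{ of stage }l}g_\nu\big(m_\nu^h(t^{n-1})-m_\nu^h(t^n)\big),\qquad F^n:=\sum_{l\text{ active}}F_l^n .
\end{align*}
These functions are bounded by $e^{Ck^{1/4}}$. Their supports and all active cells lie in a ball $\Omega$ of radius $e^{Ck^{1/4}}$ centered at the origin. Since $f_l$ vanishes on $[t_{k+1},t_k]$ for $l\neq k$, \eqref{f-approx} and \eqref{discr} imply
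\begin{align}\label{F-close}
\sum_{n=1}^{\bar n}\Big\|hF^n-\int_{t^{n-1}}^{t^n}f_k\d t\Big\|_1\leq C\eta_kk^{-2}.
\end{align}
Furthermore $hLB_i^n=b(B_i^{n-1})-b(B_i^n)$. As $\mu_l\ell_l^{-N}$ is negligible, \eqref{sample} yields
\begin{align}\label{cube}
\sum_{l\text{ active}}\ \sum_{P\text{ of stage }l}\Big|\sum_{i\text{ belonging to }P}\int LB_i^n\d x-\int_PF_l^n\d x\Big|\leq\eps .
\end{align}

Define $V^n$ and $\rho^n$ by
\begin{align*}
b(V^0)=\iota z_{k+1},\qquad b(V^n)=J_h\big(b(V^{n-1})+hF^n\big),\qquad\rho^n:=b(V^n)+b(W)+\sum_ib(B_i^n).
\end{align*}
At most one active stage $l$ enters $\rho_{k+1}$ as $b(W_l)$ instead of $D_l(t_{k+1})$. For this stage $k-l\geq k^{1/4}-1$, so by \eqref{wake} the difference is at most $e^{-ck^{1/4}}$ in $L^1$. Together with \eqref{discr}, \eqref{F-close}, \eqref{contr} and Lemma \ref{lem:pump}, this shows that
\begin{align}\label{ends}
\norm{\rho^0-\rho_{k+1}-\iota z_{k+1}}_1+\norm{\rho^{\bar n}-\rho_k-\iota z_k}_1\leq C\eta_kk^{-2}.
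\end{align}
We will prove that
\begin{align}\label{onestep}
\norm{J_h\rho^{n-1}-\rho^n}_1\leq h\omega+\eps,\qquad1\leq n\leq\bar n .
\end{align}
Assume this for the moment. Then $\norm{J_h^{\bar n}\rho^0-\rho^{\bar n}}_1\leq T_k\omega+\eps$ by \eqref{contr}. The function $LV^0$ is bounded by $C$ and supported in $Q$, so \eqref{CL} gives $\norm{\rho^1-\rho^0}_1\leq he^{Ck^{1/4}}$. By \eqref{onestep} and \eqref{CL2},
\begin{align*}
\norm{\Sg(T_k)\rho^0-J_h^{\bar n}\rho^0}_1\leq C\sqrt{\bar n}\,he^{Ck^{1/4}}\leq e^{-ck^{1/3}} .
\end{align*}
These two estimates and \eqref{ends} imply \eqref{key}.

\medskip
\noindent\textbf{Step 5: The mass released by the spikes.} We turn to \eqref{onestep}. Fix $n$, write $V,B_i,F$ for $V^n,B_i^n,F^n$, and let $b(u):=J_h\rho^{n-1}$. Then
\begin{align}\label{ell}
b(u)-\rho^n+h\Big(Lu-LV-\sum_iLB_i+F\Big)=0 .
\end{align}
Since $1/h$ is moderate, \eqref{contr} shows that $b(u)$ and $Lu$ are moderate in $L^1$, and that $b(V)$ and $LV$ are moderate in $L^1$ and $L^\infty$. By \eqref{levels}, $\int|\nabla V|^\p\d x\leq M$. For parameters $r,\kappa\in(0,\frac14)$ define
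\begin{gather*}
\hat B:=W+\sum_i\tilde B_i,\qquad E:=\{\hat B\neq0\},\qquad V_r:=V*\varrho_r,\qquad\hat u:=V_r+\hat B,\\
\varphi:=\T_\kappa(u-\hat u),\qquad\varphi_0:=\T_\kappa(u-V_r).
\end{gather*}
Below, $M$ and $\eps$ do not depend on $r$, $\kappa$ or $n$. The terms of $\hat B$ have disjoint supports, so \eqref{sp1} and \eqref{dormant} give
\begin{align}\label{E}
|E|+\norm{A(\nabla\hat B)}_1\leq\eps,\qquad\norm{b(\hat B)}_1\leq M .
\end{align}
Almost everywhere outside $E$, the functions $\varphi$ and $\varphi_0$ and their gradients coincide. Since $\nabla\varphi_0$ vanishes where $|u|>\norm V_\infty+1$, \eqref{levels} gives $\int|\nabla\varphi_0|^\p\d x\leq M$.

We claim that
\begin{align}\label{release}
\Big|\sum_i\int LB_i\,\varphi\d x-\sum_i\int A(\nabla\tilde B_i)\cdot\nabla\varphi\d x-\int F\varphi\d x\Big|\leq\eps .
\end{align}
By \eqref{sp1}, applied at the times $t^{n-1}$ and $t^n$, we have $\sum_i\norm{(1-\chi_i)LB_i}_1\leq\eps$. With $e_i:=A(\nabla B_i)\cdot\nabla\chi_i$,
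\begin{align*}
\int LB_i\,\chi_i\varphi\d x=\int A(\nabla\tilde B_i)\cdot\nabla\varphi\d x+\int\chi_iA(\nabla(B_i-\tilde B_i))\cdot\nabla\varphi_0\d x+\int e_i\varphi_0\d x .
\end{align*}
The cells are disjoint, so the sum of the middle terms is negligible by \eqref{sp1} and H\"older's inequality. Also $\int|F||\varphi-\varphi_0|\d x\leq M|E|$. It remains to estimate $\int(e-F)\varphi_0\d x$, where $e:=\sum_ie_i$.

Let $\delta$ be negligible and such that all active cubes and cells have diameter at most $\delta^2$. Put $\varphi_1:=\varphi_0*\varrho_\delta$. Then $\int_\Omega|\varphi_0-\varphi_1|\d x\leq M\delta$, and as $|\varphi_0-\varphi_1|\leq1$, this difference is negligible in each $L^{p_j}(\Omega)$. By \eqref{sp2}, $e$ is a sum over $j$ of functions which are moderate in $L^{p_j'}(\Omega)$. Hence $\int(e-F)(\varphi_0-\varphi_1)\d x$ is negligible, and $\norm e_1\leq M$. On the union of a cube and the cells belonging to it, $\varphi_1$ is constant up to an error $C\delta$. Since $\int e_i\d x=\int LB_i\,\chi_i\d x$, it follows from \eqref{cube} that $\int(e-F)\varphi_1\d x$ is negligible. This proves \eqref{release}.

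We now multiply \eqref{ell} by $\varphi$ and integrate. Using \eqref{release}, \eqref{dormant} and $\int|LV||\varphi-\varphi_0|\d x\leq M|E|$, we arrive at
\begin{align}\label{tested}
\int(b(u)-\rho^n)\varphi\d x+hI\leq h\omega\kappa+\eps,
\end{align}
where
\begin{align*}
I:=\int\big(A(\nabla u)-A(\nabla\hat B)\big)\cdot\nabla\varphi-A(\nabla V)\cdot\nabla\varphi_0\d x .
\end{align*}

\medskip
\noindent\textbf{Step 6: Monotonicity and the proof of \eqref{onestep}.} We first compare $V_r$ with $V$. If $V^y:=V(\cdot+y)$, then
\begin{align*}
\int\big(A(\nabla V^y)-A(\nabla V)\big)\cdot\nabla(V^y-V)\d x=\int(LV^y-LV)(V^y-V)\d x\leq2|y|\sum_j\norm{LV}_{p_j'}\norm{\nabla_jV}_{p_j}.
\end{align*}
By \eqref{alg} and H\"older's inequality this gives $\norm{\nabla_j(V^y-V)}_{p_j}\leq M|y|^c$ for $|y|\leq1$, and hence
\begin{align}\label{moll1}
\norm{A_j(\nabla V_r)-A_j(\nabla V)}_{p_j'}\leq Mr^c .
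\end{align}
There is a rescaling $\bar\Gamma$ of $\Gamma$, with $a^{\pm1}$ and $\tau^{\pm1}$ moderate, such that $L\bar\Gamma$ dominates $|LV^0|$ and all $|F^n|$. Comparison for $L$ gives $|V^0|\leq\bar\Gamma$, and then $|V|\leq\bar\Gamma$ by \eqref{contr} and induction. For $s\leq1$, Lemma \ref{lem:Gamma} thus shows that $|V|\le s$ and $|V_r|\leq s$ outside the set $\{|x_j|\leq Ms^{1-p_*/p_j}\text{ for all }j\}$, whose measure is at most $Ms^{1-p_*}$. Therefore
\begin{align}\label{tails}
\int|\T_sV|^\alpha+|\T_sV_r|^\alpha\d x\leq Ms^{\alpha+1-p_*}.
\end{align}
The integral of $|V_r-V|$ over the same set is at most $Ms^{-C}r$. Taking for $s$ a small power of $r$, we get $\norm{b(V_r)-b(V)}_1\leq Mr^c$. Moreover $|b(\hat u)-b(V_r)-b(\hat B)|\leq M(1+|\hat B|^{(\alpha-1)_+})1_E$. By \eqref{E} and \eqref{sp1} we conclude that
\begin{align}\label{moll2}
\norm{b(\hat u)-\rho^n}_1\leq Mr^c+\eps .
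\end{align}

Next we estimate $I$ from below. By \eqref{moll1} we may replace $A(\nabla V)$ by $A(\nabla V_r)$, with an error $Mr^c$. Outside $E$ the integrand then becomes $(A(\nabla u)-A(\nabla V_r))\cdot\nabla\varphi_0\geq0$. In $E$ we use \eqref{alg2} with $\xi=\nabla u$, $\xi'=\nabla\hat B$ and $\xi''=\nabla V_r$. Since $|\nabla V_r|\leq M/r$, the integrand is at least $-Mr^{-C}(1+|A(\nabla\hat B)|+|\nabla\varphi_0|)$ there. By \eqref{E} and H\"older's inequality, $I\geq-Mr^c-\eps r^{-C}$. Inserting this and \eqref{moll2} into \eqref{tested}, we obtain
\begin{align*}
\kappa\int_{\{|u-\hat u|\geq\kappa\}}|b(u)-b(\hat u)|\d x\leq\int(b(u)-b(\hat u))\varphi\d x\leq h\omega\kappa+Mr^c+\eps r^{-C}.
\end{align*}
On the set $\{|u-\hat u|<\kappa\}$ we distinguish between $|u|>\sqrt\kappa$ and $|u|\leq\sqrt\kappa$, and find
\begin{align*}
|b(u)-b(\hat u)|\leq C\sqrt\kappa\,|u|^\alpha+|\T_{\sqrt\kappa}u|^\alpha+|\T_{2\sqrt\kappa}V_r|^\alpha+1_E .
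\end{align*}
By \eqref{levels}, \eqref{tails} and \eqref{E}, the integral of the right-hand side is at most $M\kappa^c+\eps$. Using \eqref{moll2} once more,
\begin{align*}
\norm{b(u)-\rho^n}_1\leq h\omega+\kappa^{-1}(Mr^c+\eps r^{-C})+M\kappa^c .
\end{align*}
With the values of $\eps$, $c$ and $C$ in this line, choose $r=\eps^{1/(c+C)}$ and $\kappa=r^{c/2}$. All terms except $h\omega$ become negligible. This proves \eqref{onestep}, and with it \eqref{key}.

\medskip
\noindent\textbf{Step 7: Conclusion.} We return to the original variables. The function $\bar u_0$ is a locally finite sum of bounded functions with disjoint compact supports, namely $\Phi$ and the truncated spikes. Mollify each of them, with radii so small that the supports remain disjoint and the resulting smooth function $u_0$ satisfies
\begin{align*}
\norm{\rho_*}_1\leq\tfrac18,\qquad\rho_*:=b(u_0)-b(\bar u_0)\in Y .
\end{align*}
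By \eqref{sizes}, $u_0$ has property (i) of the theorem. Again by \eqref{sizes}, it is as close to $\Phi$ in $L^{\alpha+1}(\R^N)$ as we wish, if $k_0$ is large and the radii are small. We also take $k_0$ so large that the right-hand sides of \eqref{key} have sum at most $\frac18$.

Given $T>0$, fix $l\geq k_0$ with $t_l\leq T$, and fix $\chi\in\Co(\R^N)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\supp z_l$. For $k>l$ consider the continuous function
\begin{align*}
\Xi_k(s):=\int\chi\,\big(\Sg(t_l-t_k)(\rho_k+\rho_*+sz_k)-\rho_l\big)\d x,\qquad0\leq s\leq1 .
\end{align*}
Since $\Sg$ is a contraction semigroup and $z_l$ has mass one, \eqref{key} gives $\Xi_k(0)\leq\frac14$ and $\Xi_k(1)\geq\frac34$. So for every $\vartheta\in[\frac14,\frac34]$ there are $s^k\in[0,1]$ with $\Xi_k(s^k)=\vartheta$. The densities $\rho_k+\rho_*+s^kz_k$ converge to $b(u_0)$ in $L^r$ for all $r\in(1,\infty]$. As $t_k\to0$, Lemma \ref{lem:limit} provides a bounded solution $u_\vartheta$ on $S_T$ with initial value $u_0$ and
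\begin{align*}
\int\chi\,\big(b(u_\vartheta(t_l))-\rho_l\big)\d x=\vartheta .
\end{align*}
Different values of $\vartheta$ give different solutions. \qed

\section{Proof of the uniqueness theorem}\label{sec:unique}
Condition \eqref{range} is no longer assumed. We use the chain rule of Alt--Luckhaus and Otto \cite{AlLu,Ot} in the following form. Let $v$ be a solution, let $\mathcal H$ be bounded, nondecreasing and Lipschitz continuous, and let $\tilde v\in L^{\alpha+1}(\R^N)$ satisfy $|\nabla\tilde v|^\p\in L^1(\R^N)$. Then, for $0\leq\psi\in\Co(S_T)$,
\begin{align}\label{chain}
\iint_{S_T}A(\nabla v)\cdot\nabla\big(\mathcal H(v-\tilde v)\psi\big)-\partial_t\psi\int_{\tilde v}^v\mathcal H(s-\tilde v)b'(s)\d s\,\d x\d t=0 .
\end{align}
For anisotropic growth the proof is that of \cite[Lemma 5.1]{Ve}, with the compact support of $\psi$ in place of the boundary condition.

\begin{lem}\label{lem:Lq}
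Let $v$ be a solution with $v(0)\in L^q(\R^N)$, where $\alpha\leq q<\alpha+1$. Then $v\in L^q(S_T)$. If $q>\alpha$, then also $|\nabla v|^\p\in L^{q/(\alpha+1)}(S_T)$.
\end{lem}
\begin{proof}
Use \eqref{chain} with $\tilde v=0$ and an odd function $\mathcal H$ which vanishes near zero. The set $\{\mathcal H(v)\neq0\}$ has finite measure, so the cut-off in space can be removed. Let $\mathcal H(s)$ increase to $s^{q-\alpha}$ for $s>0$. By the time continuity of $v$ and Fatou's lemma,
\begin{align*}
\sup_{t\in[0,T]}\int|v(t)|^q\d x+(q-\alpha)\iint_{\{v\neq0\}}|v|^{q-\alpha-1}|\nabla v|^\p\d x\d t\leq C\int|v(0)|^q\d x .
\end{align*}
It remains to note that $(|\nabla v|^\p)^{q/(\alpha+1)}\leq|v|^{q-\alpha-1}|\nabla v|^\p+|v|^q$ where $v\neq0$, by Young's inequality.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:unique}.} Let $v$ and $w$ be solutions with initial value $u_0$. If $\alpha=1$, the identity \eqref{energy} below applies to $v-w$ with $\mathcal A=A(\nabla v)-A(\nabla w)$ on every interval $(0,t)$, and monotonicity gives $v=w$. If all $p_j=2$, Lemma \ref{lem:density} allows Oleinik's test function $\int_t^T(v-w)\d s$, which gives $\iint_{S_T}(b(v)-b(w))(v-w)\d x\d t\leq0$. This settles case \ref{u1}.

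In the other cases we double the time variable as in \cite{Ot} and \cite[Section 5]{Ve}. Let $\mathcal H_\delta(s):=\min\{1,(s/\delta-1)_+\}$. Apply \eqref{chain} to $v=v(x,t_1)$ with $\mathcal H_\delta$ and $\tilde v=w(\cdot,t_2)$, and to $w=w(x,t_2)$ with $-\mathcal H_\delta(-\,\cdot)$ and $\tilde v=v(\cdot,t_1)$. Adding and using monotonicity, we get for nonnegative $\psi\in\Co((0,T)^2)$ and $\chi\in\Co(\R^N)$
\begin{align}\label{doubled}
-\iiint(G_\delta\partial_{t_1}\psi+\hat G_\delta\partial_{t_2}\psi)\chi\leq\iiint\big|(A(\nabla v)-A(\nabla w))\cdot\nabla\chi\big|\,\mathcal H_\delta(v-w)\psi .
\end{align}
The integrals are over $\R^N\times(0,T)^2$, and $G_\delta$ and $\hat G_\delta$ are the two inner integrals from \eqref{chain}. Both are nonnegative and increase to $(b(v)-b(w))_+$ as $\delta\downarrow0$.

In case \ref{u2}, $b(v)$ and $b(w)$ are integrable by Lemma \ref{lem:Lq}. We first let $\chi\to1$ with $\norm{\nabla\chi}_\infty\to0$. The right-hand side of \eqref{doubled} tends to zero, because $\{v-w>\delta\}$ has finite measure. Then we let $\delta\to0$ and let $\psi$ concentrate on the diagonal. It follows that $\int(b(v)-b(w))_+\d x$ is essentially nonincreasing in time. The proof of Lemma \ref{lem:Lq} gives $\norm{b(v(t))}_1\leq\norm{b(u_0)}_1$, and $b(v(t))\to b(u_0)$ in measure as $t\to0$. Hence this convergence also holds in $L^1$, and likewise for $w$. Therefore $v\leq w$, and $v=w$ by symmetry.

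In cases \ref{u3} and \ref{u4} we keep $\chi$ fixed, let $\delta\to0$ and let $\psi$ concentrate on the diagonal. By time continuity,
\begin{align}\label{kato}
\int(b(v)-b(w))_+(x,t)\chi\d x\leq\sum_j\iint_{S_T}\big(|A_j(\nabla v)|+|A_j(\nabla w)|\big)|\nabla_j\chi|\d x\d s .
\end{align}
Let $r=1$ in case \ref{u3} and $r=1-1/p_*$ in case \ref{u4}, and put $r_j:=rp_j'>1$. By Definition \ref{def:sol} and Lemma \ref{lem:Lq} respectively, $A_j(\nabla v)$ and $A_j(\nabla w)$ belong to $L^{r_j}(S_T)$. In both cases
\begin{align*}
\sum_jN_j/r_j'=N-(N-N/\bar p)/r\leq1 .
\end{align*}
Take $\chi=\prod_j\chi_0(R^{-1/r_j'}|x_j|)$, where $R\geq1$ and $\chi_0$ is a cut-off function equal to one near zero. Then $|\supp\chi|\leq CR$ and $\norm{\nabla_j\chi}_{r_j'}\leq C$, and the support of $\nabla\chi$ leaves every bounded set as $R\to\infty$. So the right-hand side of \eqref{kato} tends to zero. Again $v\leq w$, and $v=w$ by symmetry. \qed

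\appendix
\section{Function spaces and limits of the semigroup}\label{app}
\begin{lem}\label{lem:density}
For all $\alpha>0$ and $p_j>1$, the smooth functions on $\R^N\times[0,T]$ with compact support are dense in $U^{1,\p}_{\alpha+1}$. If $\bar p<N$, then $\Co(\R^N)$ is dense in $X$.
\end{lem}
\begin{proof}
By dominated convergence, $\T_nu-\T_{1/n}u\to u$ in the respective space. These functions are bounded and vanish outside a set of finite measure, so they belong to every $L^{p_j}$. They can therefore be approximated by cutting off in space and mollifying.
\end{proof}

In view of this lemma, \cite[Lemmas 3.12 and 3.14]{Ve} give the following. If $u\in U^{1,\p}_{\alpha+1}$, $\mathcal A_j\in L^{p_j'}(S_T)$ and $\partial_tb(u)=\nabla\cdot\mathcal A$ in the sense of distributions, then $u\in C([0,T];L^{\alpha+1}(\R^N))$ and
\begin{align}\label{energy}
\iint_{S_T}\mathcal A\cdot\nabla u\d x\d t=\tfrac\alpha{\alpha+1}\big(\norm{u(0)}_{\alpha+1}^{\alpha+1}-\norm{u(T)}_{\alpha+1}^{\alpha+1}\big).
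\end{align}

\noindent\textbf{Proof of Lemma \ref{lem:limit}.} Choose $h_k\to0$ with $T/h_k$ an integer, so small that $b(u_k(t)):=J_{h_k}^{\lceil t/h_k\rceil}\rho_k$ is within $1/k$ of $\Sg(t)\rho_k$ in $L^1$ for all $t\in[0,T]$. The functions $u_k$ are uniformly bounded, and they are bounded in $L^{\alpha+1}(S_T)$. Testing each step with its solution gives
\begin{align}\label{energy-k}
\iint_{S_T}|\nabla u_k|^\p\d x\d t\leq\tfrac\alpha{\alpha+1}\big(\norm{u_k(0)}_{\alpha+1}^{\alpha+1}-\norm{u_k(T)}_{\alpha+1}^{\alpha+1}\big).
\end{align}
From the scheme and H\"older's inequality we obtain, for $\chi\in\Co(\R^N)$,
\begin{align}\label{equi}
\Big|\int\chi\,\big(b(u_k(t))-b(u_k(s))\big)\d x\Big|\leq C_\chi(|t-s|+h_k)^c .
\end{align}
By \eqref{energy-k} and the uniform bound, $b(u_k)-b(u_k)*\varrho_r\to0$ in $L^1_{\textnormal{loc}}(\R^N\times[0,T])$ as $r\to0$, uniformly in $k$. By \eqref{equi}, the sequence $b(u_k)*\varrho_r$ is precompact in this space for fixed $r$. Along a subsequence we therefore have $u_k\to u$ a.e. and weakly in $U^{1,\p}_{\alpha+1}$, and $A_j(\nabla u_k)\rightharpoonup\mathcal A_j$ in $L^{p_j'}(S_T)$. The limit is bounded and satisfies $\partial_tb(u)=\nabla\cdot\mathcal A$, so it is continuous in time and \eqref{energy} holds.

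By \eqref{equi}, $\int\chi\,b(u_k(t))\d x\to\int\chi\,b(u(t))\d x$ uniformly on $[0,T]$. In particular $u(0)=u_0$, and $b(u_k(T))\rightharpoonup b(u(T))$ in $L^{(\alpha+1)/\alpha}(\R^N)$. Comparing \eqref{energy-k} with \eqref{energy}, we find
\begin{align*}
\limsup_{k\to\infty}\iint_{S_T}A(\nabla u_k)\cdot\nabla u_k\d x\d t\leq\iint_{S_T}\mathcal A\cdot\nabla u\d x\d t .
\end{align*}
Minty's argument now gives $\mathcal A=A(\nabla u)$. \qed

\begin{thebibliography}{99}
\bibitem{AlLu} H. W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.
\bibitem{AnMa} B. Andreianov and M. Maliki, \emph{A note on uniqueness of entropy solutions to degenerate parabolic equations in $\R^N$}, NoDEA Nonlinear Differential Equations Appl. 17 (2010), 109--118.
\bibitem{AnLiPa} R. Anttila, P. Lindqvist and M. Parviainen, \emph{Uniqueness of sign-changing solutions to Trudinger's equation}, arXiv:2602.04748.
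\bibitem{AnPa} R. Anttila and M. Parviainen, \emph{Uniqueness and comparison principle for Trudinger's parabolic equation with H\"older continuous boundary values}, arXiv:2610.37835.
\bibitem{BeCr} Ph. B\'enilan and M. G. Crandall, \emph{The continuous dependence on $\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$}, Indiana Univ. Math. J. 30 (1981), 161--177.
\bibitem{BoGa} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.
\bibitem{BoGaMa} L. Boccardo, T. Gallou\"et and P. Marcellini, \emph{Anisotropic equations in $L^1$}, Differential Integral Equations 9 (1996), 209--212.
\bibitem{BoSt} V. B\"ogelein and M. Strunk, \emph{A comparison principle for doubly nonlinear parabolic partial differential equations}, Ann. Mat. Pura Appl. 203 (2024), 779--804.
\bibitem{BrFr} H. Brezis and A. Friedman, \emph{Nonlinear parabolic equations involving measures as initial conditions}, J. Math. Pures Appl. 62 (1983), 73--97.
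\bibitem{CrLi} M. G. Crandall and T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.
\bibitem{DiHe} E. DiBenedetto and M. A. Herrero, \emph{Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$}, Arch. Rational Mech. Anal. 111 (1990), 225--290.
\bibitem{HePi} M. A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.
\bibitem{Ish} K. Ishige, \emph{On the existence of solutions of the Cauchy problem for a doubly nonlinear parabolic equation}, SIAM J. Math. Anal. 27 (1996), 1235--1260.
\bibitem{KiKo} D. Kinderlehrer and M. Kowalczyk, \emph{Diffusion-mediated transport and the flashing ratchet}, Arch. Ration. Mech. Anal. 161 (2002), 149--179.
\bibitem{KrPa} S. N. Kruzhkov and E. Yu. Panov, \emph{Conservative quasilinear first-order laws with an infinite domain of dependence on the initial data}, Soviet Math. Dokl. 42 (1991), 316--321.
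\bibitem{NaPeVe} A. Nastasi, E. Pe\~na Ayala and M. Vestberg, \emph{Existence, comparison principle and uniqueness for fully nonlinear anisotropic evolution equations}, arXiv:2508.02491.
\bibitem{Ot} F. Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations 131 (1996), 20--38.
\bibitem{Su} P. S\"urig, \emph{Existence results for Leibenson's equation on Riemannian manifolds}, arXiv:2601.20640.
\bibitem{Tr} M. Troisi, \emph{Teoremi di inclusione per spazi di Sobolev non isotropi}, Ricerche Mat. 18 (1969), 3--24.
\bibitem{Va} J. L. V\'azquez, \emph{A survey on mass conservation, self-similarity and related topics in nonlinear diffusion}, arXiv:2311.18357.
\bibitem{Ve} M. Vestberg, \emph{Existence, comparison principle and uniqueness for doubly nonlinear anisotropic evolution equations}, arXiv:2407.02609.
\end{thebibliography}
\end{document}
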